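# Complete Sets of CP Null Tests in Charmless Two-body Baryonic $B$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all identities among the direct CP-violating rate differences of the 168 charmless $\bar B_{u,d,s}\to{\bf B}\overline{\bf B}'$ decays to octet and decuplet baryons that follow from the Standard Model and flavor symmetry. Neither factorization nor large-$m_b$ relations are used, and the dominant electroweak penguin operators are kept in every topology. There are exactly 13 independent linear identities in the isospin limit and 118 in the SU(3) limit. No further analytic identity exists among these differences. Seven of the isospin identities test the weak phase of the $\Delta I=3/2$ transition. Only one mode, $\bar B_s^0\to\Delta^0\overline\Lambda$, has an asymmetry that vanishes by symmetry. The eight pure exchange modes previously proposed as null tests do not, because they receive an electroweak penguin exchange amplitude. In the four $\bar B_s^0$ modes this amplitude is CKM enhanced and allows asymmetries of order one. All the identities extend to polarization observables.

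## I. Introduction

The decays $\bar B^0\to p\bar p$ and $B^-\to\Lambda\bar p$ have both been observed by LHCb [1,2], and CP violation in this sector is a natural next target. Since the hadronic amplitudes are poorly known, it is important to know which Standard Model (SM) predictions do not depend on them.

These decays have been studied with flavor symmetry [3], with topological amplitudes and asymptotic relations [4–6], and with factorization and quark models [7]. The broadest survey is that of Chua [6], who proposed as null tests of the SM the vanishing direct CP asymmetries of all charmless $B_c^-$ modes and of eight pure exchange modes,

$$
\bar B^0_s\to p\overline{\Delta^+},\ n\overline{\Delta^0},\ \Delta^+\bar p,\ \Delta^0\bar n;\qquad
\bar B^0\to\Sigma^+\overline{\Sigma^{*+}},\ \Xi^0\overline{\Xi^{*0}},\ \Sigma^{*+}\overline{\Sigma^+},\ \Xi^{*0}\overline{\Xi^0}. \tag{1}
$$

Electroweak penguin exchange was omitted there, and the other electroweak penguin amplitudes were given the strong phase of the QCD penguin. Pairwise U-spin relations [8] for baryonic modes can be found in Ref. [5].

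We use two ideas from mesonic decays. The first is that the dominant electroweak penguin operators reduce to tree operators and flavor triplets [9]. The second is to seek all CP sum rules at once as a kernel. Grossman, Ligeti and Robinson did this for $B\to PP$ and $PV$, neglecting electroweak penguins [10].

We go beyond Ref. [6] in three respects. First, we obtain the complete sets of identities in the isospin and SU(3) limits, and show that there are no additional nonlinear ones. Second, we show that the modes in Eq. (1) are not null tests, and we identify the one $\bar B_{u,d,s}$ mode that is. Third, we obtain sum rules for rates that need no asymptotic relations.

The formalism is set up in Sec. II and the results are derived in Sec. III. Section IV contains the discussions and conclusion. Two appendices give the amplitudes and the details of the octet-antioctet case.

## II. Formalism

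### A. Weak phases

For $b\to q$ transitions, with $q=d,s$ and $\lambda_p=V_{pb}V_{pq}^*$, the effective Hamiltonian is

$$
H_{\rm eff}=\frac{G_F}{\sqrt2}\Big[\sum_{p=u,c}\lambda_p(c_1O_1^p+c_2O_2^p)-\lambda_t\sum_{i=3}^{10}c_iO_i\Big]+{\rm H.c.} \tag{2}
$$

Here $O_1^p=(\bar pb)_{V-A}(\bar qp)_{V-A}$ and, after a Fierz transformation, $O_2^p=(\bar qb)_{V-A}(\bar pp)_{V-A}$. The $O_{3-6}$ and $O_{7-10}$ are the standard QCD and electroweak penguin operators. As in Ref. [6], we take [11]

$$
c_1=1.081,\quad c_2=-0.190,\quad (c_7,c_8,c_9,c_{10})=(-0.011,\,0.060,\,-1.254,\,0.223)\,\alpha_{EM}.
$$

Apart from flavor symmetry, our only approximation is to drop $O_{7,8}$. Their effect is discussed in Sec. IV.

Inserting the quark charges in $O_{9,10}$ gives [9]

$$
O_9=\tfrac32(O_2^u+O_2^c)-\tfrac12O_3,\qquad O_{10}=\tfrac32(O_1^u+O_1^c)-\tfrac12O_4. \tag{3}
$$

The operators $O^c_{1,2}$ and $O_{3-6}$ are SU(3) triplets. Define $O_\pm=O_1^u\pm O_2^u$, $c_\pm=(c_1\pm c_2)/2$ and

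$$
\xi_\pm=\lambda_u\pm\kappa_\pm\lambda_t,\qquad \kappa_\pm=-\frac32\,\frac{c_9\pm c_{10}}{c_1\pm c_2}\simeq0.0135, \tag{4}
$$

where $\alpha_{EM}=1/129$. Up to triplets, the bracket in Eq. (2) equals $\xi_+c_+O_++\xi_-c_-O_-$. Since $\kappa_++\kappa_-\ne0$, each of $\lambda_{u,c,t}$ is a real, $q$-independent linear combination of $\xi_+$ and $\xi_-$. Hence

$$
H_{\rm eff}=\xi_+H_++\xi_-H_-+{\rm H.c.},\qquad H_\pm=\frac{G_F}{\sqrt2}c_\pm O_\pm+\text{triplets}, \tag{5}
$$

with no weak phase in $H_\pm$.

The operator $O_+$ is symmetric in the flavors of the two created quarks, and $O_-$ is antisymmetric. Thus $H_+\sim{\bf3}\oplus{\bf15}$ and $H_-\sim{\bf3}\oplus\bar{\bf6}$. For $\Delta S=0$, $H_+$ has $\Delta I=1/2,3/2$, while $H_-$ has only $\Delta I=1/2$. For $\Delta S=-1$, both have $\Delta I=0,1$.

### B. Topological amplitudes

We call a set of modes related by the symmetry a *family*. With isospin, a family is fixed by the three isomultiplets involved. With SU(3) there are four families, ${\cal B}\overline{\cal B}$, ${\cal B}\overline{\cal D}$, ${\cal D}\overline{\cal B}$ and ${\cal D}\overline{\cal D}$, where ${\cal B}$ is an octet and ${\cal D}$ a decuplet. Each of these includes both values of $q$.

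The Wigner–Eckart theorem assigns to each mode $f$ a real linear form $\ell_f$ on the space $V$ of reduced amplitudes of its family. Let $V_\pm$ be the subspace corresponding to the representations in $H_\pm$, so that $V=V_++V_-$. The helicity amplitudes and their CP conjugates are

$$
{\cal M}_{f\lambda}=\xi_+\ell_f(g_\lambda)+\xi_-\ell_f(h_\lambda),\qquad
\overline{\cal M}_{f\lambda}=\xi_+^*\ell_f(g_\lambda)+\xi_-^*\ell_f(h_\lambda). \tag{6}
$$

Here $g_\lambda$ and $h_\lambda$ are complex vectors in $V_+$ and $V_-$. The helicity $\lambda$ takes four values for ${\cal D}\overline{\cal D}$ and two otherwise.

For SU(3) we use topological amplitudes as coordinates on $V$. The forms $\ell_f$ are listed in App. A, where we also obtain

$$
\begin{array}{lll}
{\cal B}\overline{\cal D}:& V_+=\{T_1=T_2,\ E=A\},& V_-=\{T_2=0,\ E=-A\},\\
{\cal D}\overline{\cal B}:& V_+=\{E=A\},& V_-=\{T_1=T_2=0,\ E=-A\},\\
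{\cal D}\overline{\cal D}:& V_+=\{E=A\},& V_-=\{T=0,\ E=-A\}.
\end{array} \tag{7}
$$

The penguin amplitude $P$ and the penguin-annihilation amplitude $P_A$ are unrestricted in both subspaces. No separate electroweak penguin amplitudes are needed.

### C. Criterion for a null test

Let

$$
\delta_f=\sum_\lambda\big(|{\cal M}_{f\lambda}|^2-|\overline{\cal M}_{f\lambda}|^2\big),\qquad
\sigma_f=\sum_\lambda\big(|{\cal M}_{f\lambda}|^2+|\overline{\cal M}_{f\lambda}|^2\big).
$$

These are the difference and the sum of the CP-conjugate rates, divided by $p_{cm}/(8\pi m_B^2)$. The direct CP asymmetry is ${\cal A}_f=\delta_f/\sigma_f$. By a *null test* we mean an identity among the $\delta_f$ that holds for all $g_\lambda$ and $h_\lambda$.

Equation (6) gives

$$
\delta_f=-4\,{\rm Im}(\xi_+\xi_-^*)\sum_\lambda{\rm Im}\big[\ell_f(g_\lambda)\ell_f(h_\lambda)^*\big].
$$

The factor ${\rm Im}(\xi_+\xi_-^*)=(\kappa_++\kappa_-)\,{\rm Im}(\lambda_t\lambda_u^*)$ is nonzero, and by CKM unitarity it has opposite values for $q=d$ and $q=s$. Put $\eta_f=+1$ for $\Delta S=0$ and $\eta_f=-1$ for $\Delta S=-1$. Separating real and imaginary parts and absorbing a constant, we obtain

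$$
\eta_f\delta_f=\sum_a\ell_f(g_a)\,\ell_f(h_a). \tag{8}
$$

Now $g_a\in V_+$ and $h_a\in V_-$ are arbitrary real vectors. The sum has four terms, or eight for ${\cal D}\overline{\cal D}$.

For real weights $w_f$, let $Q=\sum_fw_f\ell_f^2$, and write $Q(\cdot,\cdot)$ for the associated symmetric bilinear form. Then

$$
\sum_fw_f\eta_f\delta_f\equiv0\quad\Longleftrightarrow\quad Q(V_+,V_-)=0. \tag{9}
$$

If $\dim V_-\le4$, every element of $V_+\otimes V_-$ can be written as $\sum_{a=1}^4g_a\otimes h_a$. The $\delta_f$ then fill the whole linear space allowed by Eq. (9), and there is no further identity of any kind. This covers every isospin family and the three SU(3) families with a decuplet. The remaining family is treated in App. B. Different families have independent reduced amplitudes, so there are no additional identities between them.

Equation (6) also gives

$$
{\cal M}_{f\lambda}{\cal M}^*_{f\lambda'}-\overline{\cal M}_{f\lambda}\overline{\cal M}{}^*_{f\lambda'}
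=2i\,{\rm Im}(\xi_+\xi_-^*)\big[\ell_f(g_\lambda)\ell_f(h_{\lambda'})^*-\ell_f(h_\lambda)\ell_f(g_{\lambda'})^*\big]. \tag{10}
$$

Every linear null test therefore holds for each element of the CP-odd spin density matrix. This includes polarization and triple-product asymmetries, weighted by the rates.

## III. Results on Direct CP Asymmetries and Rates

### A. Isospin limit

We write $\delta_u$, $\delta_d$ and $\delta_s$ for decays of $B^-$, $\bar B^0$ and $\bar B_s^0$. An equation containing $\Sigma^{(*)}$ stands for two equations, one with $\Sigma$ and one with $\Sigma^*$.

In the isospin limit there are exactly 13 independent null tests. Seven have $\Delta S=0$:

$$
\delta_s(\Delta^0\overline\Lambda)=0, \tag{11}
$$

$$
\delta_s(\Delta^+\overline{\Sigma^{(*)+}})-\delta_s(\Delta^0\overline{\Sigma^{(*)0}})+\tfrac13\delta_s(\Delta^-\overline{\Sigma^{(*)-}})=0, \tag{12}
$$

$$
\tfrac13\delta_u(p\overline{\Delta^{++}})-\delta_u(n\overline{\Delta^+})=\delta_d(p\overline{\Delta^+})-\delta_d(n\overline{\Delta^0}), \tag{13}
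$$

$$
\delta_u(\Delta^0\bar p)-\tfrac13\delta_u(\Delta^-\bar n)=\delta_d(\Delta^+\bar p)-\delta_d(\Delta^0\bar n), \tag{14}
$$

$$
\tfrac13\delta_u(\Delta^+\overline{\Delta^{++}})-\tfrac12\delta_u(\Delta^0\overline{\Delta^+})+\tfrac13\delta_u(\Delta^-\overline{\Delta^0})=0, \tag{15}
$$

$$
\delta_u(\Delta^+\overline{\Delta^{++}})-\delta_u(\Delta^-\overline{\Delta^0})=D_d, \tag{16}
$$

where

$$
D_q\equiv\delta_q(\Delta^{++}\overline{\Delta^{++}})-3\delta_q(\Delta^{+}\overline{\Delta^{+}})+3\delta_q(\Delta^{0}\overline{\Delta^{0}})-\delta_q(\Delta^{-}\overline{\Delta^{-}}).
$$

The other six have $\Delta S=-1$:

$$
\delta_u(\Lambda\overline{\Delta^+})=\delta_d(\Lambda\overline{\Delta^0}),\quad
\delta_s(p\overline{\Delta^+})=\delta_s(n\overline{\Delta^0}),\quad
\delta_s(\Delta^+\bar p)=\delta_s(\Delta^0\bar n), \tag{17}
$$

$$
\begin{aligned}
&\tfrac13\delta_u(\Sigma^{(*)+}\overline{\Delta^{++}})-\delta_u(\Sigma^{(*)0}\overline{\Delta^{+}})+\delta_u(\Sigma^{(*)-}\overline{\Delta^{0}})\\
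&\qquad=\delta_d(\Sigma^{(*)+}\overline{\Delta^{+}})-\delta_d(\Sigma^{(*)0}\overline{\Delta^{0}})+\tfrac13\delta_d(\Sigma^{(*)-}\overline{\Delta^{-}}),
\end{aligned} \tag{18}
$$

$$
D_s=0. \tag{19}
$$

To derive this list, couple the isospins of the two baryons and the $B$ meson. The number $k$ of modes in a family is the number of irreducible representations in this product. The dimension of $V$ counts those with $I\le3/2$. The dimension of $V_-$ counts those with $I\le1$, and never exceeds three. Table I lists all families with $k>\dim V$.

**Table I.** Isospin families whose amplitudes obey linear relations. Here $\bar B$ denotes the doublet $(\bar B^0,B^-)$, and the stars are chosen independently.

| $\Delta S$ | Families | $k$ | $\dim V$ | $\dim V_-$ | Tests per family |
|---|---|---|---|---|---|
| 0 | $\bar B\to N\overline\Delta,\ \Delta\overline N$ | 4 | 3 | 1 | 1 |
| 0 | $\bar B\to\Sigma^{(*)}\overline{\Sigma^{(*)}}$ | 5 | 4 | 2 | 0 |
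| 0 | $\bar B\to\Delta\overline\Delta$ | 7 | 4 | 2 | 2 |
| 0 | $\bar B_s\to\Delta\overline{\Sigma^{(*)}}$ | 3 | 2 | 1 | 1 |
| −1 | $\bar B\to\Sigma^{(*)}\overline N,\ \Xi^{(*)}\overline{\Sigma^{(*)}}$ | 4 | 3 | 3 | 0 |
| −1 | $\bar B\to\Lambda\overline\Delta$ | 2 | 1 | 1 | 1 |
| −1 | $\bar B\to\Sigma^{(*)}\overline\Delta$ | 6 | 3 | 3 | 1 |
| −1 | $\bar B_s\to\Sigma^{(*)}\overline{\Sigma^{(*)}}$ | 3 | 2 | 2 | 0 |
| −1 | $\bar B_s\to N\overline\Delta,\ \Delta\overline N$ | 2 | 1 | 1 | 1 |
| −1 | $\bar B_s\to\Delta\overline\Delta$ | 4 | 2 | 2 | 1 |

In each family containing a $\Delta$, the forms of App. A span exactly $\dim V$ dimensions. They therefore give the general isospin parametrization, provided their parameters are allowed to differ between families. For these families with $\Delta S=0$, counting dimensions shows that $V_-$ is spanned by the $P$ and $P_A$ directions, where present.

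Since $V_+=V$ in the isospin limit, Eq. (9) becomes

$$
\sum_fw_f\,\ell_f(v)\,\ell_f=0\qquad\text{for all }v\in V_-. \tag{20}
$$

The only $\ell_f$ that vanishes on $V_-$ is that of $\bar B_s^0\to\Delta^0\overline\Lambda$, which is pure $\Delta I=3/2$. Indeed, $V_-=V$ for $\Delta S=-1$, and every other $\Delta S=0$ form in App. A is already nonzero on the SU(3) subspace $V_-$. There are three cases.

(i) If $k=\dim V$, the $\ell_f$ are independent. Equation (20) then forces $w_f=0$ unless $\ell_f$ vanishes on $V_-$. This gives Eq. (11) and nothing else.

(ii) If $k=\dim V+1$, there is one amplitude relation, $\sum_fr_f\ell_f=0$. The $r_f$ are Clebsch–Gordan coefficients for the largest total isospin, so none vanishes. Equation (20) requires $w_f\ell_f(v)=c(v)\,r_f$ for some linear form $c$. A nonzero solution makes all $\ell_f$ proportional on $V_-$, so it requires $\dim V_-=1$. In that case $w_f=r_f/\ell_f(v)$ is the unique solution up to scale. This gives Eqs. (12)–(14) and (17).

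As a check, the forms $Q$ for Eq. (12) are $T_2^2$ and $2T^2$. For Eqs. (13) and (14) they are $8T_2(E+A)$ and $4T_1(T_1+T_2-E-A)$. None contains $P$.

(iii) Four families have $k>\dim V+1$. Put $U=P+A$.

For $\bar B\to\Delta\overline\Delta$, the three $B^-$ squares form a basis of $\langle T^2,TU,U^2\rangle$. The $\bar B^0$ forms are

$$
\ell_j=P_A+jE+(3-j)P+j(3-j)T,\qquad j=0,1,2,3.
$$

Independence of $P_A$ requires $\sum_jw_j\ell_j=0$. This selects the third difference,

$$
\ell_3^2-3\ell_2^2+3\ell_1^2-\ell_0^2=12T(P-E).
$$

Independence of $P$ then leaves exactly $\langle T^2,T(E+A)\rangle$. Equations (15) and (16) correspond to $2T^2$ and $12T(T+E+A)$.

For $\bar B\to\Sigma^*\overline\Delta$ we need $Q=0$. The $B^-$ squares span $\langle T^2,TU,U^2\rangle$, and the $\bar B^0$ squares span $\langle T^2,TP,P^2\rangle$. These spaces share only $T^2$, which gives Eq. (18). The same argument applies to $\Sigma\overline\Delta$, with $T_1-2T_2$ in place of $T$.

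For $\bar B_s\to\Delta\overline\Delta$, the four squares $(P_A+jE)^2$ span three dimensions, and their one relation is Eq. (19). This completes the list.

Equations (13) and (14) resemble the $B\to K\pi$ asymmetry sum rule [12]. That rule has a remainder quadratic in the $\Delta I=1$ amplitudes. Here the remainder is quadratic in $\Delta I=3/2$ amplitudes, which all carry the factor $\xi_+$, so it cancels in the CP difference.

### B. SU(3) limit

Let $L$ be the span of the $\ell_f^2$ in a family, and let $L_0\subset L$ be the subspace with $Q(V_+,V_-)=0$. By Eq. (9), the number of independent $\delta_f$ is $\dim L-\dim L_0$. The results are given in Table II.

**Table II.** Counting of null tests in the SU(3) limit.

| Family | Modes | $\dim L$ | $\dim L_0$ | Independent $\delta_f$ | Null tests |
|---|---|---|---|---|---|
| ${\cal B}\overline{\cal B}$ | 44 | 24 | 0 | 24 | 20 |
| ${\cal B}\overline{\cal D}$ | 40 | 12 | 3 | 9 | 31 |
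| ${\cal D}\overline{\cal B}$ | 40 | 11 | 3 | 8 | 32 |
| ${\cal D}\overline{\cal D}$ | 44 | 11 | 2 | 9 | 35 |
| Total | 168 | 58 | 8 | 50 | 118 |

The first row is derived in App. B. For the others we use two facts. The squares of three pairwise non-proportional forms in two variables span all quadratic forms in those variables. Also, an element of $L_0$ cannot depend on $P$ or $P_A$, because these directions lie in $V_+\cap V_-$. Below, $r$ is the flavor defined by $\{q,r\}=\{d,s\}$.

For ${\cal B}\overline{\cal D}$, put $t=T_1-2T_2$. The $\bar B_r$ forms lie in the planes $\langle t,P\rangle$ and $\langle T_1-P,\,2T_2+P\rangle$, with at least three directions in each. Their squares span

$$
t^2,\quad tP,\quad P^2,\quad T_1T_2,\quad T_2(T_2+P).
$$

The $B^-$ forms follow by $P\to P+A$, and they add $T_1A$, $T_2A$ and $A^2+2PA$. The $\bar B_q$ forms differ from elements of the two planes by multiples of $E$, and they add $E^2$, $ET_1$, $ET_2$ and $EP$. Thus $\dim L=12$. Imposing Eqs. (7) and (9) on the seven generators without $P$ gives

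$$
L_0=\big\langle (T_1-T_2)^2+3T_2^2,\ \ T_2(E+A),\ \ (T_1-T_2)(E-A)\big\rangle. \tag{21}
$$

For ${\cal D}\overline{\cal B}$, the two planes are $\langle T_2,P\rangle$ and $\langle T_1-P,\,T_2+2P\rangle$. They give

$$
T_2^2,\quad T_2P,\quad P^2,\quad T_1(T_1+T_2),\quad T_1(T_1-2P).
$$

The $B^-$ modes add $T_1A$ and $A^2+2PA$. The $\bar B_q$ modes add $E^2$, $ET_1$, $ET_2$ and $EP$. Thus $\dim L=11$, and

$$
L_0=\big\langle T_2^2,\ \ T_1(T_1+T_2),\ \ T_1(E+A)\big\rangle. \tag{22}
$$

For ${\cal D}\overline{\cal D}$, the $\bar B_r$ and $B^-$ modes give $T^2$, $TP$, $P^2$, $TA$ and $A^2+2PA$. The $\bar B_q$ modes with $n_un_q=0$ in Eq. (A1) add $P_A^2$, $P_AE$, $E^2$ and $P_AP$. Modulo these, the remaining squares are $2n_un_q(EP+TP_A+n_uTE)$, which add $TE$ and $EP+TP_A$. Thus $\dim L=11$, and

$$
L_0=\big\langle T^2,\ \ T(E+A)\big\rangle. \tag{23}
$$

The 118 null tests are precisely the linear relations among the $\ell_f^2$ modulo Eqs. (21)–(23). Up to normalization, the four families contain $34+21+16+16=87$ distinct forms. Hence 81 of the tests simply relate modes with proportional forms, as the pairwise U-spin relations do. The other 37 are not of this type. Three examples, none of which requires detecting a neutron, are

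$$
3\delta_u(\Lambda\bar p)+\delta_u(\Sigma^0\bar p)=\delta_u(\Xi^0\overline{\Sigma^+})-2\delta_u(\Sigma^0\overline{\Sigma^+}), \tag{24}
$$

$$
\delta_d(\Xi^{*0}\overline\Lambda)+\delta_d(\Xi^{*0}\overline{\Sigma^0})=\delta_d(\Sigma^{*+}\bar p)+\tfrac13\delta_d(\Omega^-\overline{\Xi^-}), \tag{25}
$$

$$
\tfrac13\delta_u(\Sigma^{*+}\overline{\Delta^{++}})+\delta_u(\Sigma^{*-}\overline{\Delta^0})=\tfrac12\delta_u(\Xi^{*0}\overline{\Sigma^{*+}}). \tag{26}
$$

Their forms $Q$ are $0$, $\frac43T_1(T_1+T_2)-\frac23T_2^2$ and $2T^2$, respectively.

Finally, Eq. (8) shows that a single $\delta_f$ vanishes identically if and only if $\ell_f$ vanishes on $V_+$ or on $V_-$. A form that contains a penguin or penguin-annihilation amplitude vanishes on neither. The same is true of a form with an exchange amplitude but no annihilation amplitude. In App. A this leaves only $T_1+2T_2$ in ${\cal B}\overline{\cal D}$ and $2T_1+T_2$ in ${\cal D}\overline{\cal B}$. By Eq. (7), only the second qualifies. Therefore, **even with exact SU(3), $\bar B_s^0\to\Delta^0\overline\Lambda$ is the only one of the 168 modes whose direct CP asymmetry must vanish.**

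### C. Pure exchange modes

The last result excludes all the modes in Eq. (1). We now show how large their asymmetries can be.

Triplet operators do not contribute to these decays. For the $\bar B_s^0$ modes this follows from isospin, since $N\overline\Delta$ and $\Delta\overline N$ have no $I=0$ component. For the $\bar B^0$ modes it follows from SU(3). Let $\rho=\langle O_2^u\rangle/\langle O_1^u\rangle$ for a given helicity, and write $\lambda_t/\lambda_u=-|\lambda_t/\lambda_u|e^{i\theta}$. Equations (2) and (3) give

$$
{\cal M}\propto1-ze^{i\theta},\qquad
z=-\frac32\left|\frac{\lambda_t}{\lambda_u}\right|\frac{c_{10}+c_9\rho}{c_1+c_2\rho}. \tag{27}
$$

The term with $z$ is electroweak penguin exchange. The asymmetry in this helicity state is

$$
{\cal A}=\frac{2\sin\theta\ {\rm Im}\,z}{1+|z|^2-2\cos\theta\ {\rm Re}\,z}. \tag{28}
$$

It is also the total asymmetry if the two helicities have the same $\rho$. Since $c_1c_9\ne c_2c_{10}$, the map $\rho\mapsto z$ is invertible, and $z=e^{\pm i\theta}$ gives ${\cal A}=\pm1$. Flavor symmetry thus allows the entire interval $[-1,1]$.

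For $b\to s$ we have $|\lambda_t/\lambda_u|\simeq49$, which compensates for the smallness of $c_9$. The same enhancement is known in $\bar B_s\to\phi\pi^0,\phi\rho^0$ [13]. Factorization gives $\rho=N_c=3$ and $z\simeq4$, so the omitted amplitude is four times the retained one. In that limit $\rho$ is real and ${\cal A}=0$. However, the factorizable amplitude is strongly chirally suppressed [6], and no symmetry keeps $\rho$ real beyond factorization. Table III gives some illustrative values.

**Table III.** Equation (28) in percent, for $\arg\rho=\pi/4$ and, in parentheses, $\pi/2$. We use $(|\lambda_t/\lambda_u|,\theta)=(49,66^\circ)$ for $\bar B_s^0$ and $(2.4,-90^\circ)$ for $\bar B^0$. The value of $\rho$ is not predicted.

| Modes in Eq. (1) | $\lvert\rho\rvert=0.1$ | $\lvert\rho\rvert=1$ | $\lvert\rho\rvert=3$ |
|---|---|---|---|
| $\bar B_s^0$ | 8 (10) | 90 (70) | 63 (57) |
| $\bar B^0$ | −0.5 (−0.6) | −6 (−6) | −25 (−15) |

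### D. Relations on rates

Equations (17)–(19) have $Q=0$ and involve a single value of $q$. They therefore also hold with $\delta$ replaced by $\sigma$.

For $\Sigma^*\overline\Delta$, both sides of Eq. (18) have $Q=2T^2$, as does Eq. (15). Since $T$ vanishes on $V_-$, it carries only the factor $\xi_+$. In the SU(3) limit we obtain

$$
\begin{aligned}
&\tfrac13\sigma_u(\Sigma^{*+}\overline{\Delta^{++}})-\sigma_u(\Sigma^{*0}\overline{\Delta^{+}})+\sigma_u(\Sigma^{*-}\overline{\Delta^{0}})\\
&\quad=\left|\frac{\xi_+^{(s)}}{\xi_+^{(d)}}\right|^2\Big[\tfrac13\sigma_u(\Delta^+\overline{\Delta^{++}})-\tfrac12\sigma_u(\Delta^0\overline{\Delta^+})+\tfrac13\sigma_u(\Delta^-\overline{\Delta^0})\Big].
\end{aligned} \tag{29}
$$

The prefactor is approximately $|V_{us}/V_{ud}|^2\,|1-0.66\,e^{i\gamma}|^2\simeq0.048$. With the central rates of Ref. [6], the right side is about 1% of $\sigma_u(\Sigma^{*0}\overline{\Delta^+})$. Equation (29) then fixes this rate from the others, with SU(3) entering only through that small term.

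## IV. Discussions and Conclusion

The null tests of Ref. [6] for $B_c^-$ decays are unaffected, since those amplitudes contain a single CKM factor. The small asymmetries predicted there for $\Delta S=-1$ pure penguin modes rest on an estimate of the ratio of up and charm penguin amplitudes, which we do not change. We also make no new prediction for absolute rates.

Besides the modes in Eq. (1), seven other entries of Ref. [6] need revision. For $\bar B_s^0\to\Delta^0\overline\Lambda$, the central asymmetries quoted there have magnitudes 4.2% and 6.0% for penguin phases $\pi/4$ and $\pi/2$. Equation (11) gives zero for any strong phases. Central asymmetries of about $\pm80\%$ are quoted for

$$
B^-\to\Lambda\overline{\Delta^+},\qquad \bar B^0\to\Lambda\overline{\Delta^0},\qquad
\bar B_s^0\to\Sigma^{(*)0}\overline\Lambda,\ \Lambda\overline{\Sigma^{(*)0}}.
$$

These six modes are pure $\Delta I=1$, so Eq. (28) applies to them. The asymptotic tree amplitude used in Ref. [6] is proportional to $c_1+c_2$, which means $\rho=1$ and hence ${\cal A}=0$. In all seven cases, the nonzero central value comes from a relative strong phase between tree and electroweak penguin amplitudes that Eq. (3) does not allow in that limit.

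The identities differ in what they test. Those with $Q=0$, six with isospin and 110 with SU(3), remain valid when $O_{7,8}$ are restored. Those with $Q\ne0$ also use the weak-phase structure of Eq. (5). In particular, Eqs. (11)–(16) are insensitive to any $\Delta I=1/2$ amplitude, including charming penguins, but they can be violated by a new $\Delta I=3/2$ interaction.

The corrections to Eqs. (11)–(16) can only be estimated. The operators $O_{7,8}$ enter with a relative coefficient of about $\frac32|c_8\lambda_t|/|(c_1+c_2)\lambda_u|\simeq2\times10^{-3}$, multiplied by a ratio of matrix elements. Isospin breaking, such as $\Sigma^0$–$\Lambda$ mixing, is expected at the percent level. The width of the $\Delta$ does not spoil these identities, because their derivation applies to any $I=3/2$ $N\pi$ state of fixed mass. That component must, however, be separated experimentally from the $I=1/2$ background.

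Two tests appear the most accessible. The decay $\bar B_s^0\to\Delta^0\overline\Lambda\to(p\pi^-)(\bar p\pi^+)$ is flavor specific and has only charged tracks. Its branching ratio is estimated at $2\times10^{-8}$ [6]. The three $B^-$ modes of Eq. (26) also have all-charged final states, with estimated branching ratios of $(6\text{–}24)\times10^{-8}$ [6], although this test is subject to SU(3) breaking.

In conclusion, the CP-violating rate differences of the 168 modes obey exactly 13 independent identities in the isospin limit and 118 in the SU(3) limit. Any further identity among them requires dynamical input. A large asymmetry in a pure exchange $\bar B_s^0$ mode would be compatible with the SM, whereas a large asymmetry in $\bar B_s^0\to\Delta^0\overline\Lambda$ would require new physics or unexpectedly large corrections to the approximations above.

## Appendix A: Topological amplitudes

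We use ${\bf3}\otimes\bar{\bf3}={\bf1}\oplus{\bf8}$, $\bar{\bf6}\otimes\bar{\bf3}={\bf8}\oplus\overline{\bf10}$ and ${\bf15}\otimes\bar{\bf3}={\bf8}\oplus{\bf10}\oplus{\bf27}$. The numbers of reduced amplitudes of $({\bf3},\bar{\bf6},{\bf15})$ are then $(3,3,4)$, $(1,2,2)$, $(1,1,3)$ and $(2,1,2)$ for the four families, in the order of Table II. The parametrizations below have 10, 5, 5 and 5 independent amplitudes, so they are complete.

The spectator flavor is denoted by $m$. The forms involving decuplets are the flavor structures given in App. A of Ref. [6], with overall signs dropped.

### 1. Modes with decuplets

Let $n_i$ count the quarks of flavor $i$ in the baryon, and $n_i'$ the antiquarks of that flavor in the antibaryon. For ${\cal D}\overline{\cal D}$,

$$
\ell=\sqrt{n_qn'_m}\,\big(n_uT+P+\delta_{mu}A\big)+\delta_{mq}\big(n_uE+P_A\big). \tag{A1}
$$

Here $(P,E,A,P_A)$ correspond to $(2P,2E,2A,6PA)$ of Ref. [6].

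The other two families are given in Tables IV and V. The symbol $X^0$ stands for $\Sigma^0$ or $\Lambda$, with $(x_u,x_d,x_s)=(1,-1,0)/\sqrt2$ or $(1,1,-2)/\sqrt6$, respectively. We have $(q,r)=(d,s)$ for $\Delta S=0$ and $(q,r)=(s,d)$ for $\Delta S=-1$.

**Table IV.** Forms for ${\cal B}\overline{\cal D}$, with $t=T_1-2T_2$ and $U=P+A$.

| Meson | $\Delta S=0$ | $\Delta S=-1$ | $\ell_f$ |
|---|---|---|---|
| $B^-$ | $p\overline{\Delta^{++}}$ | $\Sigma^+\overline{\Delta^{++}}$ | $\sqrt6(t-U)$ |
| | $n\overline{\Delta^+}$ | $\Xi^0\overline{\Sigma^{*+}}$ | $\sqrt2(T_1-U)$ |
| | $\Sigma^-\overline{\Sigma^{*0}}$ | $\Xi^-\overline{\Sigma^{*0}}$ | $U$ |
| | $\Xi^-\overline{\Xi^{*0}}$ | $\Sigma^-\overline{\Delta^0}$ | $\sqrt2U$ |
| | $X^0\overline{\Sigma^{*+}}$ | $X^0\overline{\Delta^+}$ | $\sqrt2[x_r(T_1-U)+x_u(2T_2+U)]$ |
| $\bar B_r$ | $p\overline{\Sigma^{*+}}$ | $\Sigma^+\overline{\Delta^+}$ | $\sqrt2(t-P)$ |
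| | $n\overline{\Sigma^{*0}}$ | $\Xi^0\overline{\Sigma^{*0}}$ | $T_1-P$ |
| | $\Sigma^-\overline{\Xi^{*-}}$ | $\Xi^-\overline{\Sigma^{*-}}$ | $\sqrt2P$ |
| | $\Xi^-\overline{\Omega^-}$ | $\Sigma^-\overline{\Delta^-}$ | $\sqrt6P$ |
| | $X^0\overline{\Xi^{*0}}$ | $X^0\overline{\Delta^0}$ | $\sqrt2[x_r(T_1-P)+x_u(2T_2+P)]$ |
| $\bar B_q$ | $p\overline{\Delta^+}$ | $\Sigma^+\overline{\Sigma^{*+}}$ | $\sqrt2(t-P+E)$ |
| | $n\overline{\Delta^0}$ | $\Xi^0\overline{\Xi^{*0}}$ | $\sqrt2(T_1-P+E)$ |
| | $\Sigma^+\overline{\Sigma^{*+}},\ \Xi^0\overline{\Xi^{*0}}$ | $p\overline{\Delta^+},\ n\overline{\Delta^0}$ | $\sqrt2E$ |
| | $\Sigma^-\overline{\Sigma^{*-}},\ \Xi^-\overline{\Xi^{*-}}$ | same | $\sqrt2P$ |
| | $X^0\overline{\Sigma^{*0}}$ | same | $x_r(T_1-P)+x_u(2T_2+P)+(x_r-x_q)E$ |

**Table V.** Forms for ${\cal D}\overline{\cal B}$.

| Meson | $\Delta S=0$ | $\Delta S=-1$ | $\ell_f$ |
|---|---|---|---|
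| $B^-$ | $\Delta^0\bar p$ | $\Xi^{*0}\overline{\Sigma^+}$ | $\sqrt2(T_1-U)$ |
| | $\Sigma^{*0}\overline{\Sigma^+}$ | $\Sigma^{*0}\bar p$ | $T_1-U$ |
| | $\Delta^-\bar n$ | $\Omega^-\overline{\Xi^0}$ | $\sqrt6U$ |
| | $\Xi^{*-}\overline{\Xi^0}$ | $\Sigma^{*-}\bar n$ | $\sqrt2U$ |
| | $\Sigma^{*-}\overline{X^0}$ | $\Xi^{*-}\overline{X^0}$ | $\sqrt2(x_q-x_r)U$ |
| $\bar B_r$ | $\Delta^+\overline{\Sigma^+}$ | $\Sigma^{*+}\bar p$ | $\sqrt2(T_2+P)$ |
| | $\Sigma^{*0}\overline{\Xi^0}$ | $\Sigma^{*0}\bar n$ | $T_1+T_2+P$ |
| | $\Delta^-\overline{\Sigma^-}$ | $\Omega^-\overline{\Xi^-}$ | $\sqrt6P$ |
| | $\Sigma^{*-}\overline{\Xi^-}$ | $\Xi^{*-}\overline{\Sigma^-}$ | $\sqrt2P$ |
| | $\Delta^0\overline{X^0}$ | $\Xi^{*0}\overline{X^0}$ | $\sqrt2[x_r(T_1-P)-x_q(T_2+2P)]$ |
| $\bar B_q$ | $\Delta^+\bar p$ | $\Sigma^{*+}\overline{\Sigma^+}$ | $\sqrt2(T_2+P-E)$ |
| | $\Delta^0\bar n$ | $\Xi^{*0}\overline{\Xi^0}$ | $\sqrt2(T_1+T_2+P-E)$ |
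| | $\Sigma^{*+}\overline{\Sigma^+},\ \Xi^{*0}\overline{\Xi^0}$ | $\Delta^+\bar p,\ \Delta^0\bar n$ | $\sqrt2E$ |
| | $\Sigma^{*-}\overline{\Sigma^-},\ \Xi^{*-}\overline{\Xi^-}$ | same | $\sqrt2P$ |
| | $\Sigma^{*0}\overline{X^0}$ | same | $x_r(T_2+2P)-x_q(T_1-P)+(x_q-x_r)E$ |

The spaces $V_\pm$ consist of the triplet amplitudes together with the contractions that are even or odd in the indices $i,k$ of the operator $(\bar q_ib)(\bar q_kq^j)$. Interchanging $i$ and $k$ interchanges the $E$ and $A$ contractions. In ${\cal D}\overline{\cal B}$ and ${\cal D}\overline{\cal D}$, the tree contractions attach both indices to the decuplet, so they are even.

In ${\cal B}\overline{\cal D}$ the tree contraction is proportional to $T_1s_1^{ik}+2T_2s_2^{ik}$, where

$$
s_1^{ik}=\epsilon_{ika}\overline{\cal B}{}^a_l{\cal D}^{ljm},\qquad s_2^{ik}=\epsilon_{akl}\overline{\cal B}{}^a_i{\cal D}^{ljm}.
$$

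Tracelessness of the octet gives $s_1^{ik}=s_2^{ki}-s_2^{ik}$. The contraction therefore equals $T_2(s_2^{ik}+s_2^{ki})+(T_1-T_2)s_1^{ik}$, whose two terms are even and odd. This establishes Eq. (7).

### 2. Octet-antioctet modes

Let $X$ and $Y$ be the traceless flavor matrices of the baryon and the antibaryon. In terms of matrix units, for example, $X=e_{us}$ for $p$ and $Y=e_{su}$ for $\bar p$. A convenient basis is

$$
\begin{aligned}
\ell={}&T_1X_{qu}Y_{um}+T_2Y_{qu}X_{um}+C_1X_{uu}Y_{qm}+C_2Y_{uu}X_{qm}+P_1(XY)_{qm}+P_2(YX)_{qm}\\
&+\delta_{mu}\big[A_1(XY)_{qu}+A_2(YX)_{qu}\big]+\delta_{mq}\big[E_1(XY)_{uu}+E_2(YX)_{uu}\big].
\end{aligned} \tag{A2}
$$

Put $U_i=P_i+A_i$, $F_1=T_1+C_2$, $F_2=T_2+C_1$, $P=P_1+P_2$ and $E=E_1+E_2$. Let $x$ and $y$ be the diagonals of $X$ and $Y$ for $\Sigma^0$ or $\Lambda$. Evaluating Eq. (A2) gives

$$
\begin{array}{ll}
B^-:&U_1,\ \ U_2,\ \ y_u(F_1+U_1)+y_qU_2,\ \ x_u(F_2+U_2)+x_qU_1;\\[2pt]
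\bar B_r:&T_1+P_1,\ \ T_2+P_2,\ \ x_uC_1+x_qP_1+x_rP_2,\ \ y_uC_2+y_rP_1+y_qP_2;\\[2pt]
\bar B_q:&T_1+P_1+E_2,\ \ T_2+P_2+E_1,\ \ P_1,\ \ P_2,\ \ E_1,\ \ E_2,\\
&x_uy_uE+x_uy_qC_1+x_qy_uC_2+x_qy_qP.
\end{array} \tag{A3}
$$

The penguin-annihilation structure $\delta_{mq}{\rm tr}(XY)$ is already included. As Eq. (A3) shows, it corresponds to $T_i=A_i=-1$ and $C_i=P_i=E_i=1$.

Interchanging the two quark flavors of the operator acts as $T_i\leftrightarrow C_i$, $A_i\leftrightarrow E_i$. Hence $V_\pm$ contains the directions

$$
\partial_{P_i},\qquad \tau_i^\pm=\partial_{T_i}\pm\partial_{C_i},\qquad \alpha_i^\pm=\partial_{A_i}\pm\partial_{E_i}. \tag{A4}
$$

## Appendix B: Independent asymmetries in octet-antioctet decays

The squares of all forms in Eq. (A3) except the last have the following 19-element basis, where $i,j=1,2$:

$$
\begin{gathered}
U_i^2,\quad F_i^2+2F_iU_i,\quad (F_1+U_1)U_2,\quad (F_2+U_2)U_1,\\
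(T_i+P_i)^2,\quad E_2(T_1+P_1),\quad E_1(T_2+P_2),\quad P_iP_j,\quad C_i^2-2C_iP_j,\quad E_i^2.
\end{gathered} \tag{B1}
$$

For $q=d$, the last form is proportional to $E+P\pm(C_1+C_2)$ or to $E-P\pm(C_1-C_2)$. These four squares span

$$
E^2+P^2+C_1^2+C_2^2,\quad EP+C_1C_2,\quad EC_1+PC_2,\quad EC_2+PC_1.
$$

For $q=s$, it is proportional to $E$, $E-2C_1$, $E-2C_2$ or $E-2C_1-2C_2+4P$. The first three give $E^2$ and $C_i(C_i-E)$. The fourth adds nothing, since the sum of the four normalized squares is the same for $q=d$ and $q=s$.

The span of Eq. (B1) contains $P^2$ and $C_i^2-C_iP$. These eight modes therefore add exactly the five elements

$$
E_1E_2,\quad C_1(C_1-E),\quad C_2(C_2-E),\quad C_1^2+C_2^2,\quad EP+C_1C_2, \tag{B2}
$$

and $\dim L=24$.

We now show that the corresponding 24 combinations of the $\delta_f$ are functionally independent. In Eq. (8), choose

$$
(g_a)=(\partial_{P_1},\partial_{P_2},\alpha_1^+,\alpha_2^+),\qquad (h_a)=(\partial_{P_1},\partial_{P_2},\tau_1^-,\tau_2^-).
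$$

The differential of the map $(g_a,h_a)\mapsto(\delta_f)$ has rank 24 at this point unless some nonzero $Q\in L$ satisfies

$$
Q(g_a,V_-)=Q(V_+,h_a)=0\qquad\text{for all }a. \tag{B3}
$$

Suppose $Q$ satisfies Eq. (B3). Since $V=V_++V_-$, it is independent of $P_1$ and $P_2$. Requiring the monomials that contain $P_i$ to cancel in Eqs. (B1) and (B2) leaves

$$
\begin{aligned}
Q={}&\beta_1(T_1+C_2)(C_2+A_1)+\beta_2(T_2+C_1)(C_1+A_2)\\
&+\sum_{i\le j}\epsilon_{ij}E_iE_j+\sum_i\mu_iC_i(C_i-E)+\nu(C_1^2+C_2^2).
\end{aligned}
$$

The remaining conditions in Eq. (B3) can be written as second derivatives. The conditions $\alpha_i^+\alpha_j^-Q=0$ give $\epsilon_{ij}=0$. We also have

$$
\begin{gathered}
\tau_1^+\tau_2^-Q=\beta_2-\beta_1=0,\qquad \alpha_1^+\tau_1^-Q=\beta_1+\mu_1=0,\\
\alpha_2^+\tau_1^-Q=\mu_1-\beta_2=0,\qquad \alpha_1^+\tau_2^-Q=\mu_2-\beta_1=0,
\end{gathered}
$$

so $\beta_i=\mu_i=0$. Finally, $\tau_1^+\tau_1^-Q=-2\nu=0$. Hence $Q=0$.

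Every element of $L_0$ satisfies Eq. (B3), so $L_0=0$ and there are $44-24=20$ linear null tests. Since the differential has rank 24, the attainable $\delta_f$ contain an open subset of the linear space defined by these tests. Any analytic identity among the $\delta_f$ therefore holds on that whole space, and is a consequence of the linear ones.
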